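\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Convex domains asymptotic to the polydisk]{Geometry of bounded convex domains asymptotic to the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the boundary points of a bounded convex domain in $\C^n$ at which the squeezing function corresponding to polydisk tends to $1$. No boundary regularity is assumed. The main step is a gap theorem: if this function is close to $1$ near a boundary point, then near that point the domain is exactly a product of planar domains in affine coordinates. As an application, we obtain a necessary and sufficient condition at every point, generic or not, of a convex piecewise Levi flat boundary in any dimension, and we compute the limit at all generic points.
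\end{abstract}

\maketitle

\section{Introduction}

The squeezing function $S_\Omega$ of a bounded domain $\Omega\subset\C^n$ measures how closely $\Omega$ resembles the unit ball when it is viewed from a given point. It tends to $1$ at the boundary of a strongly pseudoconvex domain \cite{DGZ,DFW}. Conversely, Zimmer \cite{Z} proved that a bounded convex domain with $C^\infty$-smooth boundary is strongly pseudoconvex once $S_\Omega$ is close enough to $1$ near the boundary. Forn\ae ss and Wold \cite{FW} showed that this converse is false for $C^2$-smooth boundaries.

Replacing the ball by the polydisk gives the function $T_\Omega$ of Gupta and Pant \cite{GP}. Its natural test cases are the convex domains with piecewise Levi flat boundary, whose scaling theory goes back to Kim \cite{K}. For generic domains of this class, Alzaki and Joo \cite[Section 3]{AJ} showed that $T_\Omega\to1$ at the corners where $n$ faces meet. Pu and Wang \cite[Theorem 1.1]{PW} proved that in $\C^2$ one has $T_\Omega\to1$ at every generic point of a bounded convex domain with piecewise Levi flat boundary. They also observed that this statement is false in $\C^3$, and they gave a partial converse in $\C^2$: if the boundary of a convex domain is $C^2$-smooth near $p$ and $T_\Omega\to1$ at $p$, then it is Levi flat near $p$ \cite[Corollary 1.8]{PW}.

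Our aim is a necessary and sufficient condition that holds for all bounded convex domains and in all dimensions $n\geq2$. We call a domain in $\C^m$ an \emph{affine product} if it is the image of a product of $m$ planar convex domains under a complex affine automorphism.

\begin{defn}\label{split}
A bounded convex domain $\Omega\subset\C^n$ \emph{splits} at $p\in\partial\Omega$ if there are complex affine coordinates $(\zeta,w)\in\C^k\times\C^{n-k}$ centered at $p$, with $1\leq k\leq n$, and a neighborhood $W$ of $p$ such that
\[
\Omega\cap W=(G\times\C^{n-k})\cap W,\qquad G=G_1\times\cdots\times G_k,
\]
where $G_i=\zeta_i(\Omega)$ and $0\in\partial G_i$. In this case, for $\zeta\in G$ we write
\[
\Omega_\zeta=\{w:(\zeta,w)\in\Omega\},\qquad
\Delta(\zeta)=\left\{\zeta':|\zeta_i'-\zeta_i|\leq\tfrac12\dist(\zeta_i,\partial G_i)\text{ for all }i\right\}.
\]
\end{defn}

Let $d_H$ denote the Hausdorff distance. The main result is the following.

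\begin{thm}\label{main}
Let $\Omega\subset\C^n$ be a bounded convex domain and $p\in\partial\Omega$. Then
\[
\lim_{z\to p}T_\Omega(z)=1
\]
if and only if $\Omega$ splits at $p$ and, as $G\ni\zeta\to0$,
\begin{enumerate}
\item[(A)] every subsequential Hausdorff limit of the fibers $\overline{\Omega_\zeta}$ is the closure of an affine product,
\item[(B)] $\sup_{\zeta'\in\Delta(\zeta)}d_H(\Omega_\zeta,\Omega_{\zeta'})\to0$.
\end{enumerate}
\end{thm}

The conditions may be tested in any coordinates as in Definition \ref{split}. Condition (A) is automatic if $k=n-1$. Both conditions are void if $k=n$, which happens exactly when $p$ is \emph{complex extreme}, that is, when $p+\D v\subset\overline\Omega$ only for $v=0$.

\begin{rmk}
Condition (B) cannot be omitted, and it cannot be replaced by convergence of the fibers. Example \ref{hartogs} gives two convex domains that coincide with $\D^2$ near $p=(1,0)$. For the first one, $T_\Omega$ does not tend to $1$ at $p$. For the second one it does, although the fibers have no limit.
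\end{rmk}

For piecewise Levi flat boundaries (see Section \ref{sec2}), the criterion takes a simple form, and the limit can be computed even when it is not $1$.

\begin{thm}\label{levi}
Let $\Omega\subset\C^n$ be a bounded convex domain with piecewise Levi flat boundary and $p\in\partial\Omega$. Let $H_1,\dots,H_k$ be the distinct complex tangent hyperplanes at $p$ of the defining hypersurfaces through $p$, and let $E=H_1\cap\dots\cap H_k$.
\begin{enumerate}
\item If $\dim E>n-k$, then $\liminf_{z\to p}T_\Omega(z)<1$.
\item If $\dim E=n-k$, then the interior $F$ of $\overline\Omega\cap(p+E)$ in $p+E$ contains $p$, and
\[
\lim_{z\to p}T_\Omega(z)=T_{\D^k\times F}(0,p).
\]
This limit is $1$ if and only if $F$ is a point or an affine product.
\end{enumerate}
\end{thm}

Every generic point falls under (2). In dimension two we get the exact form of \cite[Theorem 1.1]{PW}.

\begin{cor}
Let $\Omega\subset\C^2$ be a bounded convex domain with piecewise Levi flat boundary. Then $T_\Omega\to1$ at $p\in\partial\Omega$ if and only if the defining hypersurfaces through $p$ have at most two distinct complex tangent lines at $p$.
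\end{cor}

The hardest part of Theorem \ref{main} is to derive an exact splitting from an asymptotic hypothesis. We prove it as a gap theorem. In contrast with the case of the ball, no smoothness is needed.

\begin{thm}\label{gap}
For $n\geq2$ and $R>1$ there exists $\tau=\tau(n,R)>0$ with the following property. Let $\Omega\subset\C^n$ be a bounded convex domain and $p\in\partial\Omega$, and suppose that $|p-o|<R\dist(o,\partial\Omega)$ for some $o\in\Omega$. If
\begin{equation}\label{hyp}
\liminf_{z\to p}T_\Omega(z)>1-\tau,
\end{equation}
then $\Omega$ splits at $p$. If moreover $p$ is complex extreme, then $\lim_{z\to p}T_\Omega(z)=1$.
\end{thm}

If $\Omega$ has a unique supporting hyperplane at $p$, then one can take $R=2$, and the splitting has $k=1$. In general $\tau$ must depend on $R$, as Example \ref{thin} shows. Theorem \ref{gap} also has a global consequence.

\begin{cor}\label{global}
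Let $\Omega\subset\C^n$ be a convex domain with $B_r(o)\subset\Omega\subset\subset B_{Rr}(o)$. If \eqref{hyp} holds with $\tau=\tau(n,R)$ at every complex extreme point, then $\Omega$ is an affine product. In particular, $\Omega$ is biholomorphic to $\D^n$.
\end{cor}

The proof of Theorem \ref{gap} starts from Frankel's affine rescaling \cite{F}, used as in \cite{Z}, and from Suffridge's description of the convex images of the polydisk \cite{S}. These show that $\Omega$ is approximately a product at every point near $p$. The approximate coordinates may drift from one scale to the next, and we control the drift by an invariant cone argument of the kind used in hyperbolic dynamics. It gives third order contact between the boundary and its supporting complex hyperplanes along each approximate face, and this forces these hyperplanes to be parallel. For the sufficiency in Theorem \ref{main}, we adapt the slowly decaying multiplier that Pu and Wang introduced in the proof of \cite[Theorem 4.5]{PW}.

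Section \ref{sec2} collects definitions and the results that we quote. In Section \ref{sec3} we construct the approximate product coordinates. Theorem \ref{gap} is the subject of Section \ref{sec4}. Theorems \ref{main} and \ref{levi} are proved in Section \ref{sec5}, which ends with the two examples.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
\begin{enumerate}
\item We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, $B_r(z)$ for the open Euclidean ball and $\D$ for the unit disk.
\item The standard basis of $\C^n$ is $e_1,\dots,e_n$. For $I\subset\{1,\dots,n\}$, $\C^I$ is the span of $\{e_i:i\in I\}$.
\item Linear and affine maps are complex linear and complex affine.
\end{enumerate}

\subsection{Supporting functionals}
Let $\Omega$ be a convex domain. A linear functional $\ell$ is \emph{supporting} at $q\in\partial\Omega$ if $\re\ell(z-q)<0$ for all $z\in\Omega$. Its \emph{direction} is its class $[\ell]$ in the dual projective space.

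\begin{lemma}\label{criterion}
Let $\Omega$ be a bounded convex domain, $W$ a ball centered at $p\in\partial\Omega$, and $\xi_1,\dots,\xi_k$ nonzero linear functionals. Then
\begin{equation}\label{cyl}
\Omega\cap W=\{z\in W:\xi_i(z)\in\xi_i(\Omega)\text{ for all }i\}
\end{equation}
if and only if every point of $\partial\Omega\cap W$ has a supporting functional whose direction is one of the $[\xi_i]$. If this holds and the $\xi_i$ are linearly independent, then $\Omega$ splits at $p$.
\end{lemma}

\begin{proof}
A point $q\in\partial\Omega$ has a supporting functional of direction $[\xi_i]$ exactly when $\xi_i(q)\notin\xi_i(\Omega)$. The right side of \eqref{cyl} is convex and contains $\Omega\cap W$, so it equals $\Omega\cap W$ exactly when it misses $\partial\Omega$. For the last assertion, discard the indices with $\xi_i(p)\in\xi_i(\Omega)$ and shrink $W$.
\end{proof}

\subsection{Piecewise smooth boundary}
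We use the terminology of \cite{PW}. A bounded domain has \emph{piecewise Levi flat boundary} if it has the form $\{\rho_1<0,\dots,\rho_N<0\}$, where the $\rho_j$ are real $C^2$ functions on a neighborhood of its closure and satisfy two conditions. First, at each point $q$ the differentials $d\rho_j(q)$ with $j\in J(q):=\{j:\rho_j(q)=0\}$ are linearly independent over $\mathbb{R}$. Second, the Levi form of each $\rho_j$ vanishes on the complex tangent spaces $\ker\partial\rho_j$ of $\{\rho_j=0\}$. A boundary point $q$ is \emph{generic} if the $\partial\rho_j(q)$, $j\in J(q)$, are linearly independent over $\C$.

The next result is due to Nikolov and Thomas \cite[Proposition 1]{NT}; see also \cite[Lemma 4.1]{PW}. It is needed only for Theorem \ref{levi}.

\begin{proposition}\label{NT}
On an open part of the boundary of a convex domain that is $C^2$-smooth and Levi flat, the complex tangent hyperplane is locally constant.
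\end{proposition}

\subsection{Squeezing function}
For a domain $\Omega\subset\C^n$ biholomorphic to a bounded domain, $T_\Omega(z)$ is the supremum of the numbers $r$ for which some injective holomorphic map $f:\Omega\to\D^n$ satisfies $f(z)=0$ and $r\D^n\subset f(\Omega)$. It is a biholomorphic invariant. We will use the following theorem of Suffridge \cite{S}.

\begin{thm}\label{suff}
If $f:\D^n\to\C^n$ is biholomorphic onto a convex domain, bounded or not, then $f(z)=A(f_1(z_1),\dots,f_n(z_n))$, where $A$ is an affine automorphism and the $f_i$ are univalent functions with convex images. In particular, $f(\D^n)$ is an affine product.
\end{thm}

\section{Space of convex domains}\label{sec3}

Let $\X_n$ be the set of convex domains in $\C^n$ containing no complex affine line. For $\Omega\in\X_n$ and $z\in\Omega$, put
\[
\mu_z(v)=\inf\{t>0:z+v/t\in\Omega\},\qquad N_z(v)=\max_{|c|=1}\mu_z(cv).
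\]
The \emph{gauge} $\mu_z$ is subadditive and positively homogeneous. The function $N_z$ is a norm, and $N_z(v)\leq1$ exactly when $z+\D v\subset\Omega$. If $q\in\partial\Omega$ and $0<\lambda<1$, then the homothety with center $q$ and ratio $\lambda$ maps $\Omega$ into itself. Hence
\begin{equation}\label{mono}
N_{z'}(q-z')\leq N_z(q-z)\qquad\text{for }z'=q+\lambda(z-q).
\end{equation}

For convex domains containing $0$, we write $\Omega_\nu\to\Omega$ if their gauges at $0$ converge locally uniformly. This is local Hausdorff convergence. By the Arzel\`a--Ascoli theorem, any sequence of convex domains containing a fixed ball about $0$ has a convergent subsequence. If $\Omega_\nu\to\Omega$, then each compact subset of $\Omega$ lies in $\Omega_\nu$ for large $\nu$, and each compact set disjoint from $\overline\Omega$ is disjoint from $\overline{\Omega_\nu}$ for large $\nu$. Consequently, if $z_\nu\to z\in\Omega$, the gauges of $\Omega_\nu$ at $z_\nu$ converge to the gauge of $\Omega$ at $z$, pointwise and hence locally uniformly.

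The following semicontinuity is known (see \cite{Z} for the ball and \cite[Proposition 3.3]{PW}). We include a proof, which also gives the case of equality.

\begin{lemma}\label{usc}
Suppose $\Omega_\nu\to\Omega$ in $\X_n$, and let $r=\limsup T_{\Omega_\nu}(0)$. Then $r\leq T_\Omega(0)$. If $r=1$, then $\Omega$ is an affine product.
\end{lemma}

\begin{proof}
We may assume $r>0$. Along a subsequence, choose embeddings $f_\nu:\Omega_\nu\to\D^n$ with $f_\nu(0)=0$ and $r_\nu\D^n\subset f_\nu(\Omega_\nu)$, where $r_\nu\to r$. Let $g_\nu$ be the inverse of $f_\nu$ on $r_\nu\D^n$. If $\ell$ is linear and $\re\ell<1$ on $\Omega_\nu$, then the Schwarz lemma gives $|\ell(g_\nu(a))|\leq2s/(1-s)$ for $|a|_\infty\leq sr_\nu$ and $s<1$. By the Hahn--Banach theorem, the supremum of $|\ell|$ over these $\ell$ is the norm $N_0$ of $\Omega_\nu$. These norms converge to a norm, so $(g_\nu)$ is locally bounded.

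Pass to limits $f$ and $g$ of $f_\nu$ and $g_\nu$. By the maximum principle, $f(\Omega)\subset\D^n$ and $g(r\D^n)\subset\Omega$. Therefore $f\circ g=\operatorname{id}$. In particular $f'(0)$ is invertible, so $f$ is injective by Hurwitz's theorem, and $T_\Omega(0)\geq r$. If $r=1$, then $f$ is onto $\D^n$ and Theorem \ref{suff} applies.
\end{proof}

\begin{defn}
Let $0<\epsilon\leq1/2$. An \emph{$\epsilon$-frame} at $z\in\Omega$ consists of a linear isomorphism $x=(x_1,\dots,x_n)$ of $\C^n$ and planar convex domains $D_1,\dots,D_n$, with $0\in D_i$ and $\dist(0,\partial D_i)=1$, whose gauges $m_i$ at $0$ satisfy
\begin{equation}\label{frame}
\Big|\mu_z(v)-\max_i m_i(x_i(v))\Big|\leq\epsilon|x(v)|_\infty\qquad\text{for all }v\in\C^n.
\end{equation}
\end{defn}

Each $m_i$ is $1$-Lipschitz and has maximum $1$ on the unit circle. Thus
\begin{equation}\label{norm}
(1-\epsilon)|x(v)|_\infty\leq N_z(v)\leq(1+\epsilon)|x(v)|_\infty.
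\end{equation}
Given a frame at $z$ and a point $q\in\partial\Omega$, we always write
\[
b=b(q)=x(q-z),\qquad t_i=t_i(q)=m_i(b_i).
\]
Since $\mu_z(q-z)=1$, the condition $N_z(q-z)<R$ implies
\begin{equation}\label{bt}
|b|_\infty\leq2R,\qquad\big|\max_i t_i-1\big|\leq2R\epsilon.
\end{equation}

\begin{lemma}\label{exist}
For each $\epsilon$ there exists $\tau>0$, depending only on $n$ and $\epsilon$, such that every $\Omega\in\X_n$ has an $\epsilon$-frame at each point where $T_\Omega>1-\tau$.
\end{lemma}

\begin{proof}
Otherwise there are $\Omega_\nu\in\X_n$ with $T_{\Omega_\nu}(0)\to1$ and with no $\epsilon$-frame at $0$. Using Auerbach bases, we may change coordinates linearly so that $|v|_\infty\leq N_0(v)\leq n|v|_\infty$ for each $\Omega_\nu$. A subsequence then converges to some $\Omega\in\X_n$, which is an affine product by Lemma \ref{usc}. After dilating its factors, we obtain $x$ and $D_i$ for which \eqref{frame} holds on $\Omega$ at $0$ with no error. They form an $\epsilon$-frame of $\Omega_\nu$ for large $\nu$, a contradiction.
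\end{proof}

The next lemma compares frames at two points of a segment ending on the boundary. Primes refer to the second frame.

\begin{lemma}\label{trans}
Given $R>1$, $0<\lambda<1$ and $\eta>0$, the following holds for all sufficiently small $\epsilon$, depending only on $n,R,\lambda,\eta$. Let $\Omega\in\X_n$, $z\in\Omega$ and $q\in\partial\Omega$ with $N_z(q-z)<R$. Suppose that $\epsilon$-frames are given at $z$ and at $z'=q+\lambda(z-q)$. Put
\[
\delta_i=\dist((1-\lambda)b_i,\partial D_i),\qquad\theta(t)=\frac{\lambda t}{1-(1-\lambda)t}.
\]
Then
\begin{equation}\label{delta}
\delta_i\geq1-(1-\lambda)t_i>0,\qquad\delta_i\,\theta(t_i)\leq2R\lambda.
\end{equation}
Moreover, after permuting and rotating the pairs $(x_i',D_i')$, we have for all $i$ and $v$
\begin{equation}\label{change}
\Big|x_i'(v)-\frac{x_i(v)}{\delta_i}\Big|\leq\eta|x(v)|_\infty,\qquad|t_i'-\theta(t_i)|\leq\eta.
\end{equation}
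\end{lemma}

\begin{proof}
By \eqref{bt}, $(1-\lambda)t_i<1$ for small $\epsilon$. The first part of \eqref{delta} follows because $m_i$ is $1$-Lipschitz. The gauge of $D_i$ at the point $(1-\lambda)b_i$ takes the value $\theta(t_i)$ on the vector $\lambda b_i$. This value is at most $\lambda|b_i|/\delta_i$, which gives the second part.

Suppose that \eqref{change} cannot be arranged for a sequence of data with $\epsilon_\nu\to0$. We may assume that $z_\nu=0$ and that the first linear isomorphism is the identity. Along a subsequence, $D_{i,\nu}\to D_i$, $D'_{i,\nu}\to D_i'$ and $q_\nu\to b$. By \eqref{frame}, $\Omega_\nu\to P=\prod D_i$ and $b\in\partial P$. The points $z_\nu'$ tend to $(1-\lambda)b\in P$, and the numbers $\delta_{i,\nu},t_{i,\nu}$ tend to the corresponding numbers $\delta_i,t_i$ of $P$. The gauges at $z_\nu'$ converge to the gauge $\mu'$ of $P$ at $(1-\lambda)b$, whose associated norm is $\max_i|v_i|/\delta_i$.

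By \eqref{norm}, a further subsequence of $x_\nu'$ converges to a linear map $x'$ with $|x'(v)|_\infty=\max_i|v_i|/\delta_i$. A linear automorphism of $\D^n$ permutes and rotates the coordinates. So, after one fixed permutation and rotation, $x_i'(v)=v_i/\delta_i$. Taking the limit in \eqref{frame} now gives $\mu'(v)=\max_im_i'(v_i/\delta_i)$. For $v=\lambda b_ie_i$ this says that $\lim t'_{i,\nu}=m_i'(\lambda b_i/\delta_i)=\theta(t_i)$. Hence \eqref{change} holds for large $\nu$, a contradiction.
\end{proof}

\section{Geometry of bounded convex domains}\label{sec4}

In this section $\Omega$ is a bounded convex domain, and we prove the splitting in Theorem \ref{gap}. We call $q\in\partial\Omega$ \emph{flat} if all supporting functionals at all boundary points near $q$ have the same direction, and we denote this direction by $\xi(q)$. The map $\xi$ is locally constant, so it is constant on every connected set of flat points.

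We first show that third order contact implies flatness.

\begin{lemma}\label{cubic}
Let $q_0\in\partial\Omega$. Suppose there is a constant $C$ such that
\[
\dist(q+v,\Omega)\leq C|v|^3
\]
for all $q\in\partial\Omega$ near $q_0$, all supporting functionals $\ell$ at $q$, and all $v\in\ker\ell$. Then $q_0$ is flat.
\end{lemma}

\begin{proof}
For functionals of norm one, let $d(\ell,\ell')$ be the norm of $\ell'|_{\ker\ell}$. This is the chordal distance between $[\ell]$ and $[\ell']$. Suppose that $\ell,\ell'$ are supporting at points $q,q'$ near $q_0$, and put $\gamma=\re\ell'(q'-q)\geq0$. For $v\in\ker\ell$ we have $\re\ell'(q+v-q')\leq C|v|^3$. Hence $s\,d(\ell,\ell')\leq Cs^3+\gamma$ for every $s>0$, and so
\begin{equation}\label{twothirds}
d(\ell,\ell')\leq(C+1)\gamma^{2/3}.
\end{equation}

In suitable real orthonormal coordinates, $\Omega$ is near $q_0$ the region above the graph of a convex function $\phi$ on a ball of $\mathbb{R}^{2n-1}$. The supporting functionals of norm one at $(y,\phi(y))$ correspond to the subgradients $g$ of $\phi$ at $y$, their real parts being $(g,-1)/\sqrt{1+|g|^2}$. Let $q,q'$ lie over $y,y'$, and let $\ell,\ell'$ correspond to $g,g'$. For $M\geq1$ put $y_j=y+\frac jM(y'-y)$. Choose subgradients $g_j$ at $y_j$ with $g_0=g$ and $g_M=g'$. The number $\gamma_j$ attached to the points over $y_{j-1}$ and $y_j$ satisfies
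\[
\gamma_j\leq g_j\cdot(y_j-y_{j-1})-\phi(y_j)+\phi(y_{j-1})\leq\frac1M(g_j-g_{j-1})\cdot(y'-y).
\]
Thus $\sum_j\gamma_j\leq(g'-g)\cdot(y'-y)/M$. By \eqref{twothirds}, the triangle inequality and H\"older's inequality,
\[
d(\ell,\ell')\leq(C+1)M^{1/3}\Big(\sum_j\gamma_j\Big)^{2/3}=O(M^{-1/3}).
\]
Letting $M\to\infty$ gives $[\ell]=[\ell']$.
\end{proof}

Next we prove that a boundary point is flat if, in one frame, it is close to only one of the faces.

\begin{proposition}\label{flat}
Given $R>1$ and $0<\kappa\leq1/2$, the following holds for all sufficiently small $\epsilon$, depending only on $n,R,\kappa$. Let $U$ be a ball such that every point of $\Omega\cap U$ has an $\epsilon$-frame. Let $z\in\Omega\cap U$ and $q\in\partial\Omega\cap U$ with $N_z(q-z)<R$. Suppose that, for some $\epsilon$-frame at $z$ and some index $i$,
\begin{equation}\label{oneface}
t_l(q)<1-\kappa\qquad\text{for all }l\neq i.
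\end{equation}
Then $q$ is flat, and every supporting functional $\ell=\sum_lc_lx_l$ at $q$ satisfies
\begin{equation}\label{dom}
\sum_{l\neq i}|c_l|\leq\tfrac12|c_i|.
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=(\kappa/2)^3$. Take $\epsilon\leq\kappa/(30R^2)$ so small that Lemma \ref{trans} holds with $\eta=1/4$.

Normalize $\ell$ by $\re\ell(q-z)=1$, so that $\re\ell\leq\mu_z$. If $x_i(v)=0$ and $|x(v)|_\infty\leq\kappa$, then \eqref{frame}, \eqref{bt} and \eqref{oneface} give
\[
1+\re\ell(v)\leq\mu_z(q-z+v)\leq1+5R\epsilon.
\]
Hence $\sum_{l\neq i}|c_l|\leq5R\epsilon/\kappa\leq1/(6R)$. On the other hand, $1\leq2R\sum_l|c_l|$. So $|c_i|\geq1/(3R)$, and \eqref{dom} follows.

Now apply Lemma \ref{trans}. For $l\neq i$ we have $\delta_l\geq\kappa$ and $\theta(t_l)\leq\lambda/\kappa<1/4$, so that $t_l'<1/2\leq1-\kappa$. By \eqref{mono}, all the hypotheses hold again at $z'$. We thus obtain frames $x^j$ at the points $z_j=q+\lambda^j(z-q)$, and \eqref{dom} holds in each of them. Let $v\in\ker\ell$. By \eqref{dom} and \eqref{change},
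\[
|x^{j+1}(v)|_\infty=\max_{l\neq i}|x_l^{j+1}(v)|\leq\Big(\frac1\kappa+\frac14\Big)|x^j(v)|_\infty\leq\lambda^{-1/3}|x^j(v)|_\infty.
\]
By \eqref{norm}, $z_j+v\in\overline\Omega$ whenever $2|x(v)|_\infty\leq\lambda^{j/3}$. If $0<2|x(v)|_\infty\leq1$, the largest such $j$ gives
\[
\dist(q+v,\Omega)\leq\lambda^j|z-q|\leq8\lambda^{-1}|z-q|\,|x(v)|_\infty^3.
\]
For the remaining $v$, use $\dist(q+v,\Omega)\leq|v|$. The hypotheses remain true for all boundary points near $q$, with the same $z$ and the same frame at $z$. So Lemma \ref{cubic} shows that $q$ is flat.
\end{proof}

It remains to show that the directions of the flat points near $p$ form a linearly independent set. Frames are available only in a small neighborhood of $p$, and the unit ball of a frame may reach far outside this neighborhood. For this reason we keep track of short vectors pointing toward the relevant faces.

Fix $R>1$ and put
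\[
\beta=\frac1{100R},\qquad\lambda=\beta^2,\qquad\eta=\frac\beta4.
\]
Fix $\epsilon\leq\lambda/(100R)$ so small that Lemma \ref{trans} holds for $(R,\lambda,\eta)$ and Proposition \ref{flat} holds with $(20R,\lambda/2)$ in place of $(R,\kappa)$. In the next two lemmas we assume that every point of $\Omega\cap U$ has an $\epsilon$-frame, where $U=B_{5r_0}(p)$.

\begin{defn}
A \emph{configuration} consists of points $z\in\Omega\cap B_{r_0}(p)$ and $q\in\partial\Omega\cap B_{r_0}(p)$ with $N_z(q-z)<R$, an $\epsilon$-frame at $z$, and a linear map $L:\C^I\to\C^n$, where
\[
I=\{i:t_i(q)\geq1/2\},
\]
such that for all $a\in\C^I$
\begin{equation}\label{lift}
x_i(La)=a_i\quad(i\in I),\qquad|x_l(La)|\leq\beta|a|_\infty\quad(l\notin I).
\end{equation}
We put $\|L\|=\max\{|La|:|a|_\infty\leq1\}$ and call the configuration \emph{short} if $2R\|L\|\leq r_0$.
\end{defn}

The set $I$ is nonempty by \eqref{bt}.

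\begin{lemma}\label{step}
Every configuration has a \emph{successor}. This is a configuration with the points $z'=q+\lambda(z-q)$ and $q$ that satisfies \eqref{change} and
\[
I'\subset I,\qquad\|L'\|\leq\frac\beta{10}\|L\|,\qquad|b_l'|<\frac1{20}\quad(l\notin I).
\]
\end{lemma}

\begin{proof}
Choose the frame at $z'$ by Lemma \ref{trans}. If $l\notin I$, then $\delta_l\geq1/2$ and $t_l'\leq\lambda+\eta<1/2$. So $I'\subset I$. Since $q-z'=\lambda(q-z)$, we also get $|b_l'|\leq\lambda(4R+2R\eta)<1/20$. If $i\in I'$, then $\theta(t_i)\geq1/2-\eta\geq2/5$, and \eqref{delta} gives $\delta_i\leq5R\lambda=\beta/20$.

For $a\in\C^{I'}$ put $L_1a=L\big(\sum_{i\in I'}\delta_ia_ie_i\big)$. Then $\|L_1\|\leq\frac\beta{20}\|L\|$ and $|x(L_1a)|_\infty\leq|a|_\infty$. By \eqref{lift}, the number $x_l(L_1a)/\delta_l$ equals $a_l$ for $l\in I$, and has modulus at most $\frac{\beta^2}{10}|a|_\infty$ for $l\notin I$. Hence \eqref{change} gives
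\[
|x'(L_1a)-a|_\infty\leq\Big(\frac{\beta^2}{10}+\eta\Big)|a|_\infty\leq\frac\beta2|a|_\infty.
\]
Let $K:\C^{I'}\to\C^{I'}$ be $x'\circ L_1$ followed by the coordinate projection. Then $K$ is invertible, and $|K^{-1}a|_\infty\leq2|a|_\infty$. The map $L'=L_1K^{-1}$ has the required properties.
\end{proof}

For a short configuration and $i\in I$, define
\[
V_i=\Big\{v\in\C^n:|v|\leq r_0,\ |x(v)-b_ie_i|_\infty<\frac1{20}\Big\}.
\]
This set is convex. It contains $L(b_ie_i)$, because $2R\beta=1/50$.

\begin{lemma}\label{faces}
In a short configuration, the boundary points $z+v/\mu_z(v)$ with $v\in V_i$ are flat and have a common direction $\xi_i$. The directions $\xi_i$, $i\in I$, are linearly independent. For a successor, $\xi_i'=\xi_i$ for all $i\in I'$.
\end{lemma}

\begin{proof}
If $v\in V_i$, then $|x(v)|_\infty\leq3R$ and $\mu_z(v)\geq\frac12-\frac1{20}-3R\epsilon\geq\frac13$. So the point $y=z+v/\mu_z(v)$ lies in $U$, and it satisfies $N_z(y-z)\leq18R$ and $t_l(y)\leq3/20$ for $l\neq i$. By Proposition \ref{flat}, $y$ is flat. Since $V_i$ is connected, $\xi(y)$ does not depend on $v$. By \eqref{dom}, the coefficients of the $\xi_i$ with respect to the $x_l$, for $i,l\in I$, form a strictly diagonally dominant matrix. Hence the $\xi_i$ are independent.

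Now let $i\in I'$ and $v=L(b_ie_i)$. For $0\leq s\leq1-\lambda$, there is a unique $\sigma_s>0$ such that
\[
y_s=z+s(q-z)+\sigma_sv\in\partial\Omega,
\]
and $y_s$ depends continuously on $s$. Since $\mu_z(s(q-z)+3v)\geq3t_i(q)-8R\epsilon>1$, we have $\sigma_s<3$. So $y_s\in U$ and $N_z(y_s-z)\leq16R$. In the frame at $z$, \eqref{lift} and \eqref{bt} give
\begin{align*}
t_l(y_s)&=s\,t_l(q)\leq(1-\lambda)(1+2R\epsilon)&&(l\in I\setminus\{i\}),\\
t_l(y_s)&\leq\tfrac12+\tfrac3{50}&&(l\notin I).
\end{align*}
Both bounds are less than $1-\lambda/2$. By Proposition \ref{flat}, all the points $y_s$ are flat, and therefore $\xi(y_{1-\lambda})=\xi(y_0)=\xi_i$.

The point $y_{1-\lambda}$ lies on the ray from $z'$ in the direction $\lambda v$. So it suffices to check that $\lambda v\in V_i'$. Clearly $|\lambda v|\leq r_0$. Since $x_i(v)=x_i(q-z)$, \eqref{change} gives
\[
|x_i'(\lambda v)-b_i'|=\lambda|x_i'(v-(q-z))|\leq4R\lambda\eta<\tfrac1{20}.
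\]
For $l\neq i$, either $x_l(v)=0$, or else $|x_l(v)|\leq1/50$ and $\delta_l\geq1/2$. In both cases $|x_l'(\lambda v)|\leq\lambda/25+2R\lambda\eta<1/20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\tau$ be given by Lemma \ref{exist} for the $\epsilon$ fixed above. By \eqref{hyp}, every point of $\Omega\cap B_{5r_0}(p)$ has an $\epsilon$-frame for some $r_0>0$. We have $N_o(p-o)<R$. By \eqref{mono}, any point of the segment $[o,p)$ in $B_{r_0}(p)$ gives a configuration with $q=p$ and $L=x^{-1}|_{\C^I}$. After taking finitely many successors, we reach a short configuration. Denote its interior point by $z_0$, its index set by $I_*$, its linear map by $L_*$, and its directions by $\xi_i^*$, $i\in I_*$.

Let $q\in\partial\Omega$ be sufficiently close to $p$. In the same frame at $z_0$, the index set $I_0$ of $q$ is contained in $I_*$, and the restriction $L_0$ of $L_*$ gives a short configuration for $q$. For $i\in I_0$, its set $V_i$ contains $L_*(b_i(p)e_i)$. Hence its directions are the $\xi_i^*$, $i\in I_0$. Taking successors repeatedly, we obtain short configurations at $z_j=q+\lambda^j(z_0-q)$ with
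\[
I_0\supset I_1\supset\cdots,\qquad\|L_j\|\leq(\beta/10)^j\|L_0\|.
\]
By Lemma \ref{faces}, their directions are the $\xi_i^*$, $i\in I_j$.

\smallskip
\noindent\textbf{Claim}: If $q$ lies on the boundary of a ball $B\subset\Omega$, then $q$ is flat and $\xi(q)=\xi_i^*$ for some $i\in I_*$.
\smallskip

Let $r$ be the radius of $B$, let $H$ be the complex tangent hyperplane of $\partial B$ at $q$, and put $d=\dist(z_0,\partial\Omega)$. For $v\in H$ we have $\dist(q+2v,\Omega)\leq2|v|^2/r$. For $j\geq1$, the ball of radius $2\lambda^jd$ about $2z_j-q$ lies in $\Omega$. Taking midpoints, we see that $z_j+v\in\Omega$ if $|v|^2<rd\lambda^j$. Thus
\[
N_{z_j}(v)\leq(rd)^{-1/2}\beta^{-j}|v|\qquad(v\in H).
\]
If $I_j$ has at least two elements, there is $a\in\C^{I_j}$ with $|a|_\infty=1$ and $L_ja\in H$. By \eqref{norm} and \eqref{lift},
\[
\tfrac12\leq N_{z_j}(L_ja)\leq(rd)^{-1/2}10^{-j}\|L_0\|.
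\]
This is impossible for large $j$. So there is an index $i$ with $I_j=\{i\}$ for all large $j$. By the last estimate of Lemma \ref{step}, the vector $q-z_j$ belongs to the set $V_i$ of the $j$-th configuration for large $j$. The claim now follows from Lemma \ref{faces}.

\smallskip
The points lying on the boundary of an interior ball are dense in $\partial\Omega$, since they include the nearest boundary points to all points of $\Omega$. Taking limits of supporting functionals of norm one, we find that every boundary point near $p$ has a supporting functional with one of the independent directions $\xi_i^*$. By Lemma \ref{criterion}, $\Omega$ splits at $p$. The last assertion of the theorem is the case $k=n$ of Proposition \ref{limit} below, whose proof does not use this section.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
By Theorem \ref{gap}, $\Omega$ splits with $k=n$ at every complex extreme point. Take such coordinates $\zeta$ at an extreme point of $\overline\Omega$, so that $\Omega\subset G=\prod G_i$. Let $Z$ be the set of points of the torus $\prod\partial G_i$ near which $\Omega$ coincides with $G$. It is nonempty and open in the torus.

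Let $y\in\overline Z$. Then $y$ is complex extreme for $G$, hence for $\Omega$. So $\Omega$ splits at $y$, and \eqref{cyl} holds near $y$ with $n$ functionals $\xi_1,\dots,\xi_n$. Fix $i$. Arbitrarily near each point of $Z$, there are points near which $\Omega$ coincides with $G$ and at which $\zeta_i\in\partial G_i$ and $\zeta_l\in G_l$ for $l\neq i$. All supporting functionals at such a point have the direction $[d\zeta_i]$. By Lemma \ref{criterion}, $[d\zeta_i]$ is one of the $[\xi_j]$. The two sets of $n$ directions therefore agree, and \eqref{cyl} shows that $y\in Z$.

The torus is connected, so it equals $Z$ and lies in $\overline\Omega$. Its convex hull is $\overline G$, and hence $\Omega=G$.
\end{proof}

\section{Boundary behavior of $T_\Omega$}\label{sec5}

We first describe the rescaling at a point where $\Omega$ splits, using the coordinates of Definition \ref{split}. If $k=n$, the variable $w$ is omitted. Choose $r_1,r_2>0$ such that $|w|<r_2$ on $\Omega$ and $B_{r_1}(0)\subset\Omega_\zeta$ for all $\zeta\in G$ near $0$.

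Let $z^\nu=(\zeta^\nu,w^\nu)\in\Omega$ tend to $0$. Choose $c_i^\nu$ so that $\zeta_i^\nu+c_i^\nu$ is a point of $\partial G_i$ nearest to $\zeta_i^\nu$. Then $c_i^\nu\to0$. Put
\[
A_\nu(\zeta,w)=\Big(\frac{\zeta_1-\zeta_1^\nu}{c_1^\nu},\dots,\frac{\zeta_k-\zeta_k^\nu}{c_k^\nu},\,w-w^\nu\Big),\qquad\Omega^\nu=A_\nu\Omega.
\]
The domains $G_i^\nu=(G_i-\zeta_i^\nu)/c_i^\nu$ contain $\D$ and lie in the half-plane $\{\re u_i<1\}$. Along a subsequence, $G_i^\nu\to G_i^\infty$ and $\Omega^\nu\to\Omega^\infty$. Each $G_i^\infty$ is unbounded, because the diameters of the convex sets $G_i^\nu$ tend to infinity. With $G^\infty=\prod G_i^\infty$, we have
\begin{equation}\label{sandwich}
G^\infty\times B_{r_1}(0)\subset\Omega^\infty\subset G^\infty\times B_{r_2}(0),
\end{equation}
so $\Omega^\infty\in\X_n$. Restricting the gauges to the $w$-directions shows that
\begin{equation}\label{fibers}
d_H\big(\Omega_{\zeta^\nu+c^\nu u^\nu},\Omega_u^\infty\big)\to0\qquad\text{whenever }u^\nu\to u\in G^\infty.
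\end{equation}
Here $c^\nu u^\nu$ is the coordinatewise product and $\Omega^\infty_u$ is the fiber of $\Omega^\infty$ over $u$.

\begin{proposition}\label{limit}
If $\Omega^\infty=G^\infty\times F$, then $T_\Omega(z^\nu)\to T_{\D^k\times F}(0)$ along the chosen subsequence. If $k=n$, the hypothesis always holds and the limit is $1$.
\end{proposition}

\begin{proof}
Lemma \ref{usc} and the Riemann mapping theorem give the upper bound. For the lower bound, it suffices to prove the following: for each compact set $K\subset\D^k\times F$ and all large $\nu$, there is an embedding $\Omega^\nu\to\D^k\times F$ that fixes $0$ and whose image contains $K$. Indeed, given $s<T_{\D^k\times F}(0)$, take an embedding $f:\D^k\times F\to\D^n$ fixing $0$ whose image contains $s\overline\D^n$. Then take $K=f^{-1}(s\overline\D^n)$ and compose the two embeddings.

Let $\varphi_\nu:\prod G_i^\nu\to\D^k$ be the product of the Riemann maps that fix $0$ and have positive derivative there. By Carath\'eodory's kernel theorem, $\varphi_\nu^{-1}$ converges locally uniformly to a biholomorphism $\D^k\to G^\infty$. If $k=n$, then $\varphi_\nu$ is the required embedding.

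Let $k<n$, and let $m$ be the gauge of $F$ at $0$, so that $m(w)\leq|w|/r_1$. For $d>0$ define
\[
h_d(u)=\prod_{i=1}^k(2-u_i)^{-d}\qquad(\re u_i<1),
\]
using principal branches. Then $0<|h_d|\leq1$, $|\arg h_d|\leq k\pi d/2$, and $h_d(u)\to0$ as $|u|\to\infty$. On $\Omega^\nu$ we have $|w|<2r_2$. Choose $M$ such that $|h_d(u)|<r_1/(2r_2)$ for $|u|>M$.

Let $(u,w)\in\Omega^\nu$. If $|u|>M$, then $m(h_d(u)w)<1$. If $|u|\leq M$ and $\nu$ is large in terms of $d$, then $m(w)\leq1+d$, because $\Omega^\nu\to G^\infty\times F$. In this case
\[
m(h_d(u)w)\leq m(w)+|\arg h_d(u)|\frac{|w|}{r_1}<1+Cd,\qquad C=2+\frac{k\pi r_2}{r_1}.
\]
So, for fixed $d$ and large $\nu$, the injective holomorphic map
\[
\Psi(u,w)=\Big(\varphi_\nu(u),\frac{h_d(u)\,w}{1+Cd}\Big)
\]
sends $\Omega^\nu$ into $\D^k\times F$ and fixes $0$. Its inverse is $(a,w)\mapsto(u,(1+Cd)w/h_d(u))$ with $u=\varphi_\nu^{-1}(a)$. As $d\to0$, $h_d\to1$ locally uniformly. Hence, if $d$ is fixed small enough, this inverse sends $K$ into a fixed compact subset of $G^\infty\times F$ for all large $\nu$. That subset lies in $\Omega^\nu$ for large $\nu$, and so $K\subset\Psi(\Omega^\nu)$.
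\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Omega$ splits at $p$ and that (A) and (B) hold. Take any sequence $z^\nu\to p$ and pass to a subsequence as above. Let $u\in G^\infty$, and let $u'$ satisfy $|u_i'-u_i|<\frac12\dist(u_i,\partial G_i^\infty)$ for all $i$. Then $\zeta^\nu+c^\nu u'\in\Delta(\zeta^\nu+c^\nu u)$ for large $\nu$. By (B) and \eqref{fibers}, $\Omega^\infty_{u'}=\Omega^\infty_u$. Since $G^\infty$ is connected, $\Omega^\infty=G^\infty\times F$ for some $F$, and $F$ is an affine product by (A). Proposition \ref{limit} gives $T_\Omega(z^\nu)\to1$ along the subsequence. As the sequence was arbitrary, $T_\Omega\to1$ at $p$.

Conversely, suppose that $T_\Omega\to1$ at $p$. Theorem \ref{gap}, applied with any $o\in\Omega$ and a large $R$, shows that $\Omega$ splits at $p$. Take any splitting coordinates, and assume $k<n$, since otherwise there is nothing more to prove. By Lemma \ref{usc}, every limit $\Omega^\infty$ is an affine product. Write $\C^n=V\oplus V'$, where $V$ is spanned by the axes of its unbounded factors and $V'$ by the axes of its bounded factors.

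The space $V$ is the complex span of the rays from $0$ contained in $\Omega^\infty$. Since all the $G_i^\infty$ are unbounded, \eqref{sandwich} gives $V=\C^k\times\{0\}$. Therefore $V'=\{(\Lambda w,w):w\in\C^{n-k}\}$ for a linear map $\Lambda$, and
\[
\Omega^\infty=\{(u,w):w\in F,\ u\in P+\Lambda w\}
\]
for affine products $P\subset\C^k$ and $F\subset\C^{n-k}$. By \eqref{sandwich}, $P+\Lambda w=G^\infty$ for all $|w|<r_1$. So $P=G^\infty$, and this domain is invariant under translation by the complex subspace $\Lambda(\C^{n-k})$. Since $G^\infty$ contains no complex line, $\Lambda=0$. Thus $\Omega^\infty=G^\infty\times F$.

Now take arbitrary sequences $G\ni\zeta^\nu\to0$ and $\tilde\zeta^\nu\in\Delta(\zeta^\nu)$, and apply this to $z^\nu=(\zeta^\nu,0)$. We have $\tilde\zeta^\nu=\zeta^\nu+c^\nu u^\nu$ with $|u^\nu|_\infty\leq1/2$. By \eqref{fibers}, along a subsequence both $\Omega_{\zeta^\nu}$ and $\Omega_{\tilde\zeta^\nu}$ converge to the affine product $F$. This proves (A) and (B).
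\end{proof}

\begin{proof}[Proof of Theorem \ref{levi}]
Let $q\in\partial\Omega$. The functions $\rho_j$, $j\in J(q)$, are part of a real coordinate system near $q$. In a small coordinate box, each face
\[
M_j=\{\rho_j=0,\ \rho_l<0\text{ for }l\neq j\},\qquad j\in J(q),
\]
is connected and has $q$ in its closure, and the union of these faces is dense in $\partial\Omega$. By Proposition \ref{NT} and continuity, every supporting functional at a point of $M_j$ has the direction of $\xi_j=\partial\rho_j(q)$. Taking limits and using Lemma \ref{criterion}, we see that \eqref{cyl} holds near $q$ with the functionals $\xi_j$, $j\in J(q)$.

Take $q=p$. If $\Omega$ splits at $p$, then by Lemma \ref{criterion} the direction of each face is one of the independent directions $[d\zeta_i]$, and so $\dim E=n-k$. Thus (1) follows from Theorem \ref{main}.

Suppose that $\dim E=n-k$. Then \eqref{cyl} shows that $\Omega$ splits at $p$, with $H_i=\ker d\zeta_i$ and $p+E=\{\zeta=0\}$. In particular $p\in F$. We regard $F$ as a domain in the $w$-space.

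Let $q\in F$. Both $p$ and $q$ are relative interior points of the convex set $\overline\Omega\cap(p+E)\subset\partial\Omega$, so they have the same supporting functionals. The cone of supporting functionals at $q$ is generated by the $\partial\rho_j(q)$, $j\in J(q)$. These are independent over $\mathbb{R}$, so they span exactly its extreme rays. Hence the faces through $q$ have the same set of directions as the faces through $p$. By \eqref{cyl} at $q$, the domain $\Omega$ coincides with $G\times\C^{n-k}$ near $q$.

It follows that each compact subset of $F$ lies in $\Omega_\zeta$ for all $\zeta\in G$ near $0$. Also, all limit points of the fibers as $\zeta\to0$ lie in $\overline F$. Hence $d_H(\Omega_\zeta,F)\to0$. By \eqref{fibers}, every limit $\Omega^\infty$ equals $G^\infty\times F$, and Proposition \ref{limit} gives the formula in (2). Finally, (B) holds, and (A) says that $F$ is an affine product. So the last assertion follows from Theorem \ref{main}.
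\end{proof}

We end with the examples announced in the introduction.

\begin{ex}\label{hartogs}
Let $a_j=\exp(\sqrt{-1}/j)$ and $u_j(\zeta)=1-\re(\overline{a_j}\zeta)$. Choose $s_j>0$ tending to $0$ so fast that the caps $\{\zeta\in\overline\D:u_j(\zeta)\leq s_j\}$ are pairwise disjoint and do not contain $1$. For exponents $0<\alpha_j\leq1$, put
\[
\phi(\zeta)=1+\inf_j\big(\min\{1,u_j(\zeta)/s_j\}\big)^{\alpha_j},\qquad\Omega=\{(\zeta,w)\in\D\times\C:|w|<\phi(\zeta)\}.
\]
The function $\phi$ is concave. So $\Omega$ is a bounded convex domain, and it coincides with $\D^2$ in $\{|w|<1\}$. It splits at $p=(1,0)$ with $k=1$, and (A) is automatic.

Take first $\alpha_j=1$. At the points $(1-s_j/2)a_j$ and $(1-s_j/4)a_j$, the function $\phi$ takes the values $3/2$ and $5/4$. So (B) fails, and $T_\Omega$ does not tend to $1$ at $p$.

Take next $\alpha_j=1/j$. If $\zeta'\in\Delta(\zeta)$, then $1/2\leq u_j(\zeta')/u_j(\zeta)\leq3/2$. So the $j$-th term of the infimum changes by at most $2^{1/j}-1$ between $\zeta$ and $\zeta'$. Each fixed term is identically $1$ near $\zeta=1$. Hence (B) holds and $T_\Omega\to1$ at $p$. However, $\phi$ takes all values of $(1,2]$ in each cap, so the fibers do not converge.
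\end{ex}

\begin{ex}\label{thin}
For $0<t<1/8$, let
\[
\Gamma=\{(u,w)\in\C^2:|\im u|<t\re u,\ |\re w|<\re u\},\qquad\Omega=\Gamma\cap B_1(0).
\]
The origin is complex extreme. The faces through it have the three directions $[du]$ and $[du\pm dw]$, so $\Omega$ does not split at $0$, by Lemma \ref{criterion}. We show that nevertheless
\begin{equation}\label{thinbound}
\liminf_{z\to0}T_\Omega(z)\geq r:=1-\sqrt{8t}.
\end{equation}
Letting $t\to0$, we conclude that $\tau$ in Theorem \ref{gap} cannot be chosen independently of $R$.

Given $(u_0,w_0)\in\Omega$, put $\omega_0=\re w_0/\re u_0\in(-1,1)$. The number $c=w_0-\omega_0u_0$ is purely imaginary. Hence the injective map $\Phi(u,w)=(u,(w-c)/u)$ satisfies
\[
\Sigma\times J^-\subset\Phi(\Gamma)\subset\Sigma\times J^+,
\]
where $\Sigma=\{|\im u|<t\re u\}$ and $J^\pm=\{|\re\omega|<1\pm t|\im\omega|\}$. The domain $J^+$ is starlike. Let $\chi:\D\to\Sigma$ and $\psi:\D\to J^+$ be Riemann maps with $\chi(0)=u_0$ and $\psi(0)=\omega_0$.

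If $\omega=\psi(a)\notin J^-$, then $\dist(\omega,\partial J^+)\leq2t|\im\omega|\leq2t|\omega-\omega_0|$. Koebe's growth and one-quarter theorems, applied to a Riemann map centered at $\omega$, give
\[
|\omega-\omega_0|\leq\frac{4|a|}{(1-|a|)^2}\dist(\omega,\partial J^+).
\]
Hence $|a|\geq r$, which means that $\psi(r\D)\subset J^-$. As $(u_0,w_0)\to0$, we have $c\to0$, and $\chi(r\D)$ shrinks to $0$ by the same theorems. Since $J^-$ is bounded, the subset $\Phi^{-1}(\chi(r\D)\times\psi(r\D))$ of $\Gamma$ eventually lies in $B_1(0)$. The embedding $(\chi^{-1},\psi^{-1})\circ\Phi$ then proves \eqref{thinbound}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AJ} H. Alzaki and J.-C. Joo, \emph{Indicatrix of invariant metrics, maximal circularity and scaling of domains}, arXiv:2306.11480.

\bibitem{DGZ} F. Deng, Q. Guan and L. Zhang, \emph{Properties of squeezing functions and global transformations of bounded domains}, Trans. Amer. Math. Soc. 368 (2016), 2679--2696.

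\bibitem{DFW} K. Diederich, J. E. Forn\ae ss and E. F. Wold, \emph{Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type}, J. Geom. Anal. 24 (2014), 2124--2134.

\bibitem{FW} J. E. Forn\ae ss and E. F. Wold, \emph{A non-strictly pseudoconvex domain for which the squeezing function tends to 1 towards the boundary}, Pacific J. Math. 297 (2018), 79--86.

\bibitem{F} S. Frankel, \emph{Applications of affine geometry to geometric function theory in several complex variables. I}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991, 183--208.

\bibitem{GP} N. Gupta and S. K. Pant, \emph{Squeezing function corresponding to polydisk}, Complex Anal. Synerg. 8 (2022).

\bibitem{K} K.-T. Kim, \emph{Domains in $\C^n$ with a piecewise Levi flat boundary which possess a noncompact automorphism group}, Math. Ann. 292 (1992), 575--586.

\bibitem{NT} N. Nikolov and P. J. Thomas, \emph{Convex domains with locally Levi-flat boundaries}, arXiv:1112.1867.

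\bibitem{PW} X. Pu and L. Wang, \emph{Geometry of bounded domains with piecewise smooth boundary}, arXiv:2604.27337.

\bibitem{S} T. J. Suffridge, \emph{The principle of subordination applied to functions of several variables}, Pacific J. Math. 33 (1970), 241--248.

\bibitem{Z} A. Zimmer, \emph{A gap theorem for the complex geometry of convex domains}, Trans. Amer. Math. Soc. 370 (2018), 7489--7509.

\end{thebibliography}
\end{document}
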